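# Smooth invariant varieties of $d$-tuples and of hypersurfaces

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

The hypersurfaces of degree $d$ in $\mathbb P^n$ are the points of a projective space, on which $\mathrm{PGL}(n+1)$ acts by change of coordinates. For $n=1$ this is the space $\mathbb P^d$ of $d$-tuples of points on a line. We ask which closed invariant subvarieties of these spaces are smooth, in any dimension and with no assumption of a dense orbit. For each divisor $m$ of $d$, the $m$-th powers form one such subvariety. In more than two variables there are no others (§6).

**Theorem A.** *For $n\ge2$, every smooth invariant subvariety of the space of hypersurfaces of degree $d$ in $\mathbb P^n$ is the variety of all $m$-th powers, for some $m\mid d$.*

The case $n=1$ is richer. Call an invariant subvariety of $\mathbb P^d$ *primitive* if its general member consists of $d$ distinct points. Every smooth invariant subvariety is the image of a primitive one under $f\mapsto f^m$ (§1). The following are smooth and primitive:

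1. $\mathbb P^d$ itself and, for even $d\ge4$, the invariant quadric;
2. the orbit closures $V_5\subset\mathbb P^6$ of the octahedron and $V_{22}\subset\mathbb P^{12}$ of the icosahedron;
3. two fivefolds in $\mathbb P^{10}$ (§3): a projection of the adjoint variety of $G_2$, of degree 18, and a linear section of the spinor tenfold, of degree 12.

**Theorem B.** *Let $X\subset \mathbb P^d$ be smooth, invariant and primitive, of dimension $k$. Then $X$ is a Fano manifold with the Betti numbers of $\mathbb P^k$ and index $k(k+1)/d$. It belongs to the list above in each of the following cases:*

- (a) $k\ge d/2$;
- (b) *$k\ge d^{25/26}$ and $d$ exceeds an absolute constant;*
- (c) *no member of $X$ has a point of multiplicity exactly 2;*
- (d) $k\le10$.

**Corollary C.** *For all but $O(N^{0.97})$ of the degrees $d\le N$, the only smooth primitive invariant subvarieties of $\mathbb P^d$ are $\mathbb P^d$ and the quadric.*

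By (a), the other varieties have dimension at most $d/2$, with equality exactly for $V_5$ and the two fivefolds. We expect the list to be complete without any hypothesis, but we have not proved this.

The smooth threefolds were found in [Enriques-Fano] and studied in [Mukai-Umemura]. That there are no other smooth three-dimensional orbit closures is Proposition 4.2 of [Aluffi-Faber]; see [Ottaviani] for the history. This is the case $k=3$ of Theorem B, and we use it. We know of no earlier classification in higher dimension. The two fivefolds are familiar as abstract varieties (for sections of the spinor tenfold see [Kuznetsov]).

The proof in [Aluffi-Faber] runs through the finite subgroups of $\mathrm{PGL}(2)$, which give no information once the dense orbit is gone. We study instead the set $J$ of multiplicities that occur in members of $X$. It is the fixed point set of a torus, and localization gives arithmetic conditions on it (§1). That part is standard: compare [Akyildiz-Carrell] for the Betti numbers and [Hattori], [Tolman] for the identities between weights. The main new ingredient is a trace argument showing that $J$ contains consecutive integers only at its two ends (§2). The two kinds of conditions are played against each other in §§4–5.

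Here is the simplest of these conditions. The tangent space to $X$ at a $d$-fold point is stable under a Borel subgroup, so it is the $k$-th osculating space of the rational normal curve. Its weights are $1,\dots,k$. Comparing the anticanonical and hyperplane bundles there shows that $d$ divides $k(k+1)$. For example:

1. for $k=3$ we get $d=3,4,6,12$, the degrees of the four smooth threefolds;
2. if $d$ is a prime power then $k\ge d-1$, so only $\mathbb P^d$ and the quadric occur.

## §1. Fixed points and cells.

We work over $\mathbb C$. A $d$-tuple is a nonzero polynomial $f=\sum c_st^s$ of degree at most $d$, up to scalar, with $\infty$ a root of multiplicity $d-\deg f$. We use the torus $T$ that scales $t$, the translations, and the transformations
$$g_a:\ f\mapsto(1+at)^df\bigl(t/(1+at)\bigr).$$
Every nonempty closed invariant subset of $\mathbb P^d$ contains the $d$-fold point $x_0=1$. So an invariant open condition holds everywhere once it holds at $x_0$, and smooth invariant subsets are connected.

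Until §6, $X\subset\mathbb P^d$ is smooth and invariant of dimension $k$, with hyperplane class $H$. Put $J=\{j:t^j\in X\}$. The limits of $f$ under $T$ are $t^{\operatorname{ord}_0f}$ and $t^{\deg f}$. Hence the multiplicity of any root of any member of $X$ lies in $J$.

The affine tangent space at $t^j\in X$ is spanned by $k+1$ monomials $t^s$. We call the $k$ distinct numbers $s-j\neq0$ the *weights* at $t^j$. The corresponding functions $c_s/c_j$, of weight $s-j$, are local coordinates. By [Białynicki-Birula], the members of $X$ of order $j$ at $0$ form an affine space, whose dimension is the number of positive weights.

The tangent space at $x_0$ is stable under translations, so the weights there are $1,\dots,k$. Setting $c_0=1$, the functions $c_1,\dots,c_k$ identify $U=X\cap\{c_0\ne0\}$ with $\mathbb A^k$.

**Proposition 1.1.** *The set $J$ has $k+1$ elements $0=j_0<\dots<j_k=d$, and $j_{k-i}=d-j_i$. The variety $Y_i=\{f\in X:\operatorname{ord}_0f\ge j_i\}$ is irreducible of codimension $i$, and the classes $[Y_i]$ are a basis of the integral cohomology of $X$, ordinary or $T$-equivariant. Exactly $i$ weights at $x_i=t^{j_i}$ are negative. They include $-1$ if $i>0$, and $1$ is a weight if $i<k$.*

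*Proof.* The vector field of the translations vanishes only at $x_0$. On $U$ it sends $c_i$ to a polynomial of weight $i+1$. So its zero scheme has length $\prod_{i\le k}(i+1)/i=k+1$, and this is $\chi(X)=|J|$. The symmetry of $J$ comes from $t\mapsto1/t$.

The set $Y_{i+1}$ is cut from $Y_i$ by the hyperplane $c_{j_i}=0$, and after $k+1$ such cuts nothing is left. Hence $Y_i$ has pure codimension $i$, and the cell $Y_i\setminus Y_{i+1}$ is dense in it. The weights $\pm1$ come from the orbit of $x_i$. ∎

The members with a root of multiplicity at least $j_2$ form a set of dimension at most $k-1$. So the general member is a $j_1$-th power of a polynomial with simple roots. Since $f\mapsto f^m$ is an embedding ([Aluffi-Faber], Lemma 4.1), $X$ is the image of a smooth primitive variety. **We assume from now on that $X$ is primitive**, that is, $j_1=1$.

Let $\mu_i$ be the order of vanishing of $c_{j_{i-1}}|_{Y_{i-1}}$ along $Y_i$, and put $M_i=\mu_1\cdots\mu_i$. Then $H^i=M_i[Y_i]$ and $M_k=\deg X$. Below, $\sigma$ runs over the weights at $x_i$.

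**Proposition 1.2.**

1. *We have $\mu_i=\mu_{k+1-i}$ and*
$$M_i\prod_{\sigma<0}|\sigma|=\prod_{l<i}(j_i-j_l),\qquad \deg X\cdot\prod|\sigma|=\prod_{l\ne i}|j_l-j_i|.\tag{1}$$
2. *$\operatorname{Pic}X=\mathbb ZH$ and $-K_X=\iota H$, where $\iota d=k(k+1)$. Moreover $\sum\sigma=k(k+1)/2-\iota j_i$.*
3. *If $w$ divides a weight $\sigma$ at $x_i$, there is $j\in J$ such that $j-j_i$ is a multiple of $w$ with the sign of $\sigma$.*
4. *Let $k\ge3$ and $P_s(j_i)=\sum\sigma^s$. There are numbers $\beta,\gamma$, with $M_2\beta$ and $2M_3\gamma$ integers, such that for $j\in J$*
$$P_2(j)=P_2(0)-\beta j(d-j),\qquad P_3(j)=(d-2j)\bigl(P_3(0)/d+\gamma j(d-j)\bigr).$$

*Proof.* The cycle $M_iY_i$ is cut out by the $c_{j_l}$ with $l<i$. So its equivariant class restricts to $\prod_{l<i}(j-j_l)$ at $t^j$, up to a sign depending only on $i$. At $x_i$ this gives the first formula in (1). The second holds because the $k$ hyperplanes $c_{j_l}=0$, $l\neq i$, meet $X$ only at $x_i$. The image of $Y_{k-i}$ under $t\mapsto1/t$ meets $Y_i$ only at $x_i$, transversally. Hence $M_iM_{k-i}=\deg X$, and $\mu_i=\mu_{k+1-i}$.

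By (1), $M_1=1$, so $H$ generates $\operatorname{Pic}X$. The sum of the weights is then an affine function of $j$ with slope $-\iota$. It equals $\pm k(k+1)/2$ at $j=0$ and $j=d$, which proves part 2.

For part 3, intersect $X$ with the span of the $t^s$ with $s\equiv j_i \pmod w$. This is a union of components of the fixed locus of $\mathbb Z/w\subset T$. So it is smooth, and it has the weight $\sigma$ at $x_i$. If $\sigma>0$ it contains some $f$ with $\operatorname{ord}_0f=j_i<\deg f$, and we take $j=\deg f$. The case $\sigma<0$ is symmetric.

Finally, $P_s$ is the restriction of an integral equivariant class. Expanding it in the $[Y_i]$ shows that it is a polynomial in $j$ of degree at most $s$, with coefficient of $j^s$ in $\frac1{M_s}\mathbb Z$. Since $P_s(d-j)=(-1)^sP_s(j)$, part 4 follows. ∎

Put $r=k+1-\iota$, and let $h$ be the largest integer with $\{0,\dots,h\}\subset J$. For $i\le h$ the negative weights at $x_i$ are $-1,\dots,-i$, so $M_i=1$. The sum of the positive weights exceeds $1+\dots+(k-i)$ by $ri$. As they are distinct,
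$$\text{at most }\sqrt{ri}\text{ weights at }x_i\text{ exceed }k-i\qquad(i\le h).\tag{2}$$

Let $B$ be the set of positive weights at $x_1$. It arises from $\{1,\dots,k-1\}$ by removing some elements $p$ and adding as many elements $b\ge k$, with $\sum b-\sum p=r$. Evaluating $P_2$ and $P_3$ at $j=1$ gives
$$\begin{aligned}(d-1)\beta&=k^2-1-\textstyle\sum b^2+\sum p^2,\\ (d-1)(d-2)\gamma&=\textstyle\sum b^3-\sum p^3-k^3-1+\iota k(k+1)/2.\end{aligned}\tag{3}$$

## §2. Consecutive multiplicities.

We now let the multiple root move. For $i\ge1$ put
$$W_i=\{(f,z)\in X\times\mathbb P^1:\operatorname{ord}_zf\ge j_i\},\qquad E_i=\sum_{l<i}(d-2j_l).$$
The variety $W_i$ is a bundle over $\mathbb P^1$ with fibre $Y_i$, and it is finite over $X$. We write $\deg W_i$ for its degree with respect to $H$.

**Lemma 2.1.** *We have $\deg W_i=E_i\deg X/M_i$, and $\mu_i$ divides the positive integer $E_i$. In particular $\mu_i\le kd$.*

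*Proof.* On $W_l$, the $j_l$-th derivative of $f$ at $z$ is a section of $\mathcal O(1,d-2j_l)$ with divisor $\mu_{l+1}W_{l+1}$. If $\eta$ is the class of a point of $\mathbb P^1$, then
$$M_i[W_i]=\prod_{l<i}\bigl(H+(d-2j_l)\eta\bigr)=H^i+E_iH^{i-1}\eta.$$
So $[W_i]$ pushes forward to $(E_i/\mu_i)[Y_{i-1}]$ in $X$. ∎

**Proposition 2.2.** *If $j$ and $j+1$ lie in $J$, then $J$ contains $\{0,\dots,j\}$ or $\{j,\dots,d\}$.*

*Proof.* By symmetry we may assume $j\le(d-1)/2$. Let $j=j_i$, and write $Y=Y_i$, $Y'=Y_{i+1}$, $W=W_{i+1}$. Both $Y$ and $W$ have dimension $e=k-i$.

Work near $x_{i+1}$, with $c_{j+1}=1$. The coordinates of negative weight are $c_j$ and $i$ functions $c_s$ with $s<j$. The latter vanish on $Y$, so they define $Y$ locally. Thus $Y$ is smooth there and $c_j$ cuts out $Y'$ on it. In particular $M_{i+1}=M_i$.

Near $Y'\times\{0\}$, the variety $W$ is parametrized by $(f(t-z),z)$ with $f\in Y'$. The derivative in $z$ at $z=0$ is $-f'$, which has order exactly $j$. So at a general point of $Y'\times\{0\}$ the map $W\to X$ is an immersion *tangent to $Y$*, and on $W$ we have
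$$c_j=-(j+1)z+O(z^2).$$

For a general linear space $\Lambda\subset\mathbb P^d$ of codimension $e$, set
$$\Phi(\Lambda)=(j+1)\sum_{f\in Y\cap\Lambda}\frac{c_{j+1}}{c_j}(f)+\sum_{(f,z)\in W,\ f\in\Lambda}\frac1z .$$
This is a rational function on the Grassmannian. The trace of a regular function under a proper, generically finite map to a normal variety is regular. So $\Phi$ can have a pole only along the irreducible divisor of those $\Lambda$ that meet $Y'$.

A general $\Lambda_0$ in this divisor meets $Y'$ in one general point, and is transversal to $Y$ there. Move it in a family $\Lambda_\epsilon$ transversal to the divisor. Only one term in each sum is unbounded, and by the tangency the two corresponding members of $X$ differ by $O(\epsilon^2)$. The first has $c_j=\kappa\epsilon+O(\epsilon^2)$ with $\kappa\ne0$, so the second has $z=-\kappa\epsilon/(j+1)+O(\epsilon^2)$. The two poles cancel, and therefore $\Phi$ is constant.

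Now $g_a$ preserves $Y$ and $W$. It adds $(d-j)a$ to $c_{j+1}/c_j$ and subtracts $a$ from $1/z$. Hence $(j+1)(d-j)\deg Y=\deg W$. By Lemma 2.1 this says
$$\sum_{s=0}^j(d-2s)=(j+1)(d-j)=E_{i+1}=\sum_{s\in J,\ s\le j}(d-2s).$$
All the terms on the left are positive, so none can be missing on the right. ∎

**Corollary 2.3.** *If $X$ is neither $\mathbb P^d$ nor the quadric, then $d\ge2k$.*

*Proof.* Suppose $d<2k$. Each integer $w$ with $d/2<w\le k$ is a weight at $x_0$, so $w\in J$ by Proposition 1.2(3). If there are two such integers, Proposition 2.2 and symmetry show that $J$ omits at most $d/2$. Otherwise $d$ is $2k-1$ or $2k-2$, and $d\mid k(k+1)$ forces $d\le k+1$.

In both cases $k\ge d-1$. If $k=d-1$ then $\iota=k$, so $X$ is a quadric by adjunction. An invariant quadric exists only for even $d$, and it is unique. ∎

## §3. Two fivefolds, and a vector field.

Write $S^d$ for the $\mathrm{SL}(2)$-module of binary forms of degree $d$.

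**Proposition 3.1.** *There are smooth primitive invariant fivefolds of degrees 18 and 12 in $\mathbb P^{10}$.*

*Proof.* Under a principal $\mathfrak{sl}_2$ we have $\mathfrak g_2=S^{10}\oplus S^2$. Let $F\subset\mathbb P(\mathfrak g_2)$ be the adjoint variety, a fivefold of degree 18. The regular nilpotent $e\in S^2$ fixes only one point of $F$, the highest root line $y\in\mathbb P(S^{10})$. So every nonempty closed invariant subset of $F$ contains $y$. Thus $F$ misses $\mathbb P(S^2)$, and projection to $\mathbb P(S^{10})$ is a finite map whose fibre over $x_0$ is $\{y\}$.

The affine tangent space at $y$ is stable under $e$. If it met $S^2$ nontrivially it would contain $e$. It does not, since $e$ has a component in the root space of the short simple root, which is orthogonal to the highest root. So the projection is an embedding over a neighbourhood of $x_0$, hence everywhere.

Next consider the spinor tenfold $\Sigma\subset\mathbb P^{15}$, of degree 12, in the spin representation of $\mathfrak{so}_9$. This representation has a weight basis $e_I$, $I\subset\{1,2,3,4\}$. For a principal $\mathfrak{sl}_2$, the vector $e_I$ lies $\sum_{i\in I}i$ steps below $e_\emptyset$, so the representation is $S^{10}\oplus S^4$. The affine tangent space $\tau$ to $\Sigma$ at $e_\emptyset$ is spanned by the eleven $e_I$ with $|I|\le2$.

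The basis can be scaled so that the lowering operators of the simple roots have entries 0 and 1. The principal lowering operator is a positive combination of them. So the vector of $S^{10}$ six steps below $e_\emptyset$ involves $e_{\{1,2,3\}}$, and is not in $\tau$. Since $\tau\cap S^{10}$ is stable under the raising operator, it has dimension at most 6. Hence $\Sigma$ meets $\mathbb P(S^{10})$ transversally at $x_0$, and so everywhere.

The only imprimitive fivefold in $\mathbb P^{10}$ is the variety of squares, of degree 32. ∎

**Proposition 3.2.** *If $k\geq2$ and $\max B\le k$, then $X$ is homogeneous under its automorphism group. In that case $d\le k+1$ or $k=5$.*

*Proof.* The vector field $\xi=\partial/\partial c_k$ on $U$ lowers weights by $k$. Suppose it has a pole of order $m\geq1$ along $Y_1$, which has local equation $u=c_0/c_1$ at $x_1$. Then $u^m\xi$ takes some coordinate at $x_1$, of weight $\sigma$, to a function that is nonzero on $Y_1$ and has weight $\sigma-k-m$. The coordinates of $Y_1$ at $x_1$ have positive weights. So $\sigma\ge k+m$, contrary to the hypothesis.

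Thus $\xi$ is regular on $X$. The values at $x_0$ of global vector fields form a subspace stable under translations. It contains the direction of $t^k$, so it is the whole tangent space. Hence $T_X$ is globally generated at $x_0$, and so everywhere.

A homogeneous Fano manifold is a flag variety. Those with the Betti numbers of $\mathbb P^k$ are $\mathbb P^k$, the odd-dimensional quadrics and the adjoint fivefold of $G_2$. In the first two cases $\iota\ge k$. ∎

## §4. Large dimension.

**Proposition 4.1.** *If $d=2k$, then $k\le5$.*

*Proof.* Here $\iota=r=(k+1)/2$. Suppose $k\ge7$, so that $r\ge4$. By Proposition 3.2, $b=\max B$ is at least $k+1$. Write $b+1=k+\nu$, with $\nu\ge2$.

The component through $x_1$ of the fixed locus of $\mathbb Z/b$ is a curve. Since $1+2b>d$, its other $T$-fixed point is $x'=t^{b+1}$. The weights at $x_1$ and $x'$ agree modulo $b$. Match them so that $b\mapsto-b$ and $-1\mapsto-1$. All weights at $x'$ are less than $b$, so each remaining weight either is unchanged or becomes negative and drops by at least $b$.

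The total drop is $\iota b$, so $x'$ has at most $r$ negative weights. But $J$ has $2r$ elements and is symmetric about $k$. Hence $x'=x_r$, and
$$J\cap(k-\nu,\,k+\nu)=\emptyset.\tag{4}$$

A weight $w\in B$ with $k\le w<b$ would put $1+w$ in $J$, by Proposition 1.2(3), contradicting (4). So $B$ omits a single $p<k$. It equals $b-r$, which gives $\nu\le r$. The weight $k-1$ at $x_0$ and (4) give $2k-2\in J$. Hence $2\in J$ and $\beta\in\mathbb Z$. Formula (3) now reads
$$(4r-3)\beta=r(r-2\nu).$$
So $4r-3$ divides $3(r-2\nu)$, whose absolute value is at most $3r<4r-3$. Therefore $r=2\nu$, and
$$k=4\nu-1,\qquad b=5\nu-2,\qquad p=3\nu-2\le k-3.$$

Thus $k-2\in B$. By (4) this forces $1+2(k-2)\in J$, so $3\in J$ and $2\gamma\in\mathbb Z$. But (3) gives
$$2\gamma=\frac{\nu(25\nu^2-26\nu+6)}{(8\nu-3)(2\nu-1)}.$$
Since $4(25\nu^2-26\nu+6)\equiv-3\pmod{2\nu-1}$, we need $\nu=2$. Then $2\gamma=36/13$, a contradiction. ∎

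To go below $d/2$ we need to know that $J$ begins with a long run.

**Lemma 4.2.** *If $X\ne\mathbb P^d$, then $(h+1)^2\ge\iota$.*

*Proof.* Let $p$ be the least positive integer not in $B$. Then $p<k$ and $r\ge k-p$, so $p\ge\iota-1$. Grade sections of $\mathcal O_X(m)$ by giving $c_s$ weight $s$.

First, *a section of $\mathcal O_X(m)$ of weight at most $p+m$ is a form of degree $m$ in $c_0,\dots,c_k$.* On $U$ it is a polynomial in $c_1,\dots,c_k$. If this polynomial had degree greater than $m$, its part of top degree would vanish on $Y_1$. For reasons of weight, that part involves only $c_1,\dots,c_p$. But $c_2/c_1,\dots,c_p/c_1$ are independent coordinates on $Y_1$.

Second, *$c_{h+1}^{h+2}$ vanishes on the subscheme $Z$ of $X$ defined by $c_0=\dots=c_h=0$.* This is a complete intersection supported on $Y_{h+1}$. It has no embedded points, so we may work at $x_{h+1}=t^j$, where $j\ge h+2$.

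Setting the coordinates of positive weight equal to zero in $\mathcal O_Z$ leaves a graded Artinian complete intersection. Its generators have distinct weights $-w_0,\dots,-w_h$, and its relations have weights $l-j$ for $0\le l\le h$. Its socle has weight
$$\sum w_l-\sum_{l\le h}(j-l)\ \ge\ -(h+1)(j-h-1).$$
By Nakayama's lemma, no nonzero element of the completed local ring of $Z$ has smaller weight. As $c_{h+1}/c_j$ has weight $-(j-h-1)$, its $(h+2)$-nd power is zero.

By Kodaira vanishing, $H^i(X,\mathcal O(m))=0$ for $0<i<k$ and all $m$. Since $h<k$, the Koszul complex gives $c_{h+1}^{h+2}=\sum_{l\le h}c_ls_l$, where $s_l$ is a section of $\mathcal O_X(h+1)$ of weight at most $(h+1)(h+2)$. If $(h+1)^2\le p$, the $s_l$ are forms in $c_0,\dots,c_k$. This is impossible, because these are algebraically independent on the cone over $X$. So $(h+1)^2>p\ge\iota-1$. ∎

**Proposition 4.3.** *If $d$ is large and $k\ge d^{25/26}$, then $X$ is $\mathbb P^d$ or the quadric.*

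*Proof.* Otherwise $2k\le d\le k^{1.04}$. By Lemma 4.2, $h\ge h_0=\lfloor k^{0.33}\rfloor$. Let $J'=\{j\in J:h<j<d-h\}$, a set of $k-1-2h$ elements. We show that $J'$ is small.

Suppose that $j\in J'$, that $j>d/2+h_0$, and that $\pi=j-i$ is prime for some $0\le i\le h_0$. Then $\pi\notin J$. Indeed, otherwise $\pi$ divides $\deg X=j_1\cdots j_k/k!$, and (1) at $x_1$ gives $1+\pi\in J$. Proposition 2.2 then contradicts $j\in J'$.

So $\pi\nmid\deg X$, and (1) at $x_i$ shows that $\pi$ is a weight there. Since $\pi>k$, (2) bounds the number of such $j$ by $(h_0+1)\sqrt{kh_0}=O(k^{0.995})$.

By [Heath-Brown], the squares of the gaps between consecutive primes up to $x$ have sum $O_\epsilon(x^{23/18+\epsilon})$. So the number of $j\le d$ for which $[j-h_0,j]$ contains no prime is $O(d^{23/18+\epsilon}/h_0)=O(k^{0.999})$. As $J'$ is symmetric, $|J'|=O(k^{0.999})$. In particular $h\ge k/3$.

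We have $\mu_i=1$ for $i\le h$ and for $i>k-h$. Lemma 2.1 therefore gives $\deg X\le(kd)^{|J'|+1}$. On the other hand $j_i=i+d-k\ge2i$ for $i>k-h$, so $\deg X=\prod j_i/i\ge2^h$. These bounds are incompatible for large $k$. ∎

This proves Theorem B(b). Corollary C follows: with finitely many exceptions, a degree $d\le N$ carrying some other $X$ divides $k(k+1)$ for some $k\le N^{25/26}$. The divisor bound leaves $O(N^{25/26+\epsilon})$ such degrees.

## §5. Small dimension.

**Proposition 5.1.** *If $2\notin J$, then $k\le6$.*

*Proof.* Suppose $k\ge7$. Then $d>k+1$, since otherwise $J$ omits at most $d/2$. So $\max B\ge k+1$ by Proposition 3.2. Put $j=j_2\ge3$, and let $-1,-w$ be the negative weights at $x_2$. Then $w$ divides $j$ or $j-1$, and $M_2=j(j-1)/w$.

By the fixed point formula of [Atiyah-Bott] and Kodaira vanishing, for $m\geq0$ the character of $H^0(X,\mathcal O(m))$ is
$$\chi_m=\sum_i\frac{q^{mj_i}}{\prod_\sigma(1-q^\sigma)}.$$
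Expand in powers of $q$. The terms with $i=0,1,2$ are
$$\frac1{\prod_{s\le k}(1-q^s)},\qquad-\frac{q^{m+1}}{(1-q)\prod_{s\in B}(1-q^s)},\qquad q^{1+w+mj}(1+2q+\cdots).$$
The others have order at least $6+mj_3$.

Write $[\,\cdot\,]$ for 1 if a statement is true and 0 if not. The coefficients of $q^3$ and $q^4$ in $\chi_0=1$ give
$$[2\in B]=[w=2],\qquad 1-2[2\in B]-[3\in B]+2[w=2]+[w=3]=0.$$
So $3\in B$ and $w\ne3$. If $w=2$, the coefficient of $q^5$ in $\chi_1$ is $7-7=0$, although $c_5$ is a nonzero section. Hence $j\ge w\ge4$ and $2\notin B$.

Since $r\le k$, just three possibilities remain:

| | removed from $\{1,\dots,k-1\}$ | added | $\iota$ | $\rho$ | $\beta$, by (3) |
|---|---|---|---|---|---|
| I | $2$ | $k+1$ | 2 | $\frac{1-q^k}{1-q^{k+1}}$ | $-\frac4{k+2}$ |
| II | $2$ | $k+2$ | 1 | $\frac{1-q^k}{1-q^{k+2}}$ | $-\frac{4k+1}{k^2+k-1}$ |
| III | $2,\ k-1$ | $k,\ k+1$ | 1 | $\frac{1-q^{k-1}}{1-q^{k+1}}$ | $-\frac{4k-3}{k^2+k-1}$ |

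With $\rho$ as in the table, $x_0$ and $x_1$ contribute to $(1-q)\chi_1$ the series
$$\frac{1-q^2-q^3}{\prod_{s=2}^k(1-q^s)}+\frac{q^2(1+q)(1-\rho)}{\prod_{s=2}^k(1-q^s)}.$$
One computes
$$\frac{1-q^2-q^3}{\prod_{s\ge2}(1-q^s)}=1+q^4+q^6+q^8+q^{10}-q^{11}+\cdots,\qquad \frac{1+q}{\prod_{s\ge2}(1-q^s)}=1+q+q^2+2q^3+\cdots.$$
For $k\ge11$, the coefficients of $q^{11}$ in the two summands are thus $-1$ and $0$. For $7\le k\le10$ the first is $-2$ and the second is 0 or 1. Their sum is always negative.

But $\chi_1$ is the character of an $\mathrm{SL}(2)$-module, so its coefficients are nondecreasing up to degree $d/2\ge14$. Another fixed point must therefore contribute in degree at most 11. By Proposition 2.2 we have $j_3\ge j+2\ge6$, so this point is $x_2$, and $w+j\le10$. Thus $(w,j)$ is $(4,4)$, $(4,5)$ or $(5,5)$, and $M_2$ is 3, 5 or 4 respectively.

Now $M_2\beta$ is an integer. In cases II and III the numerator and denominator of $\beta$ have greatest common divisor dividing 19 and 5 respectively. So the odd number $k^2+k-1\ge55$ would divide $19M_2$ or $5M_2$, which it never does.

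In case I, $k+2$ divides $4M_2$. So $k\in\{8,10,14,18\}$ and $d-2\in\{34,53,103,169\}$. By (3), $\gamma=8/(d-2)$, and also $P_3(0)/d=d$. Since $P_3(j)$ is an integer, $d-2$ divides $16j(j-1)(j-2)$, which is 384 or 960. This fails in all four cases. ∎

**Proposition 5.2.** *If $k\le10$, then $X$ is in the list of §0.*

*Proof.* For $k\le2$ the symmetry of $J$ gives $d=k$. For $k=3$, some member has three distinct roots, so $X$ is an orbit closure and [Aluffi-Faber], Proposition 4.2 applies. Assume now that $k\ge4$ and, by Corollary 2.3, that $d\ge2k$. From (1) we get:

$(*)$ *If a prime $\pi>k$ divides a nonzero element of $J$, then $\pi\mid\deg X$, and every element of $J$ is congruent modulo $\pi$ to another one.*

Applied to the element $j_2$, this shows that $d-1$ is not prime. If $k$ is even, then $d$ is even and $d/2\in J$. The pairs $(k,d)$ with $d\mid k(k+1)$ that remain are
$$(4,10),\ (5,10),\ (5,15),\ (7,28),\ (7,56),\ (8,36),\ (9,45),\ (10,22).$$
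For $k\ge7$ we also have $2,\,d-2\in J$, by Proposition 5.1.

- $(4,10)$ and $(10,22)$. Here $k+1\in J$ is prime, and $(*)$ puts $k+2$ in $J$. This contradicts Proposition 2.2.
- $(5,15)$. Taking $\pi=7$ gives $j_2=7$ or $j_2=4$. The first contradicts Proposition 2.2. In the second, $11\in J$ and $12\notin J$, contradicting $(*)$.
- $(7,28)$. Taking $\pi=13$ gives $j_3=13$. Then $13^2\mid\deg X$, contradicting (1) at $x_1$.
- $(7,56)$. The weights at $x_1$ are at most 13, and $54-1=53$ is prime. So $53\mid\deg X$, and $J=\{0,1,2,3,53,54,55,56\}$. Now $(*)$ fails for $\pi=11$ and the element 2.
- $(8,36)$. Taking $\pi=17$ gives $j_3=17$. As $18\in J$, this contradicts Proposition 2.2.
- $(9,45)$. Here $(*)$ fails for $\pi=43$ and the element $j_3$.

There remains $(5,10)$. Taking $\pi=7$ excludes $j_2=3$. The elements of $B$ have sum 13. By (1), their product is 42 if $j_2=2$ and 60 if $j_2=4$. So $B=\{1,2,3,7\}$ or $B=\{1,3,4,5\}$ respectively. By Proposition 3.1, it now suffices to show that $j_2$ determines $X$.

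On $U$ we have $c_6=P(c_1,\dots,c_5)$, for a polynomial $P$ of weight 6. By invariance under translations, this is a differential equation of order 6 satisfied by all members of $X$. So $P$ determines $X$. The polynomial $c_6-P$ is invariant under the $g_a$, as it defines an invariant hypersurface in $\mathbb A^6$.

Write $f=\prod_{l=1}^{d}(1+y_lt)$, so that $g_a$ adds $a$ to each $y_l$. The invariants of the $g_a$ in $\mathbb C[c_1,\dots,c_5]$ are generated by $\kappa_2,\dots,\kappa_5$, the elementary symmetric functions of the $y_l$ minus their mean. If $X'$ has the same $j_2$, and $P'$ is its polynomial, then
$$P-P'=A_1\kappa_2\kappa_4+A_2\kappa_2^3+A_3\kappa_3^2.$$

The varieties $X$ and $X'$ have the same tangent space at $t$, hence at $1+t$. So the derivative of $P-P'$ at $1+t$ in the direction $(1+t)^s-(1+t)$ vanishes for six values of $s$. It is a polynomial in $s$ of degree at most 4, and its coefficient of $s^4$ is $A_1\kappa_2(1+t)/24$, where $\kappa_2(1+t)\neq0$. So $A_1=0$.

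Finally, $P-P'$ vanishes at $(1+t)^j$ for $j=1$ and $j=j_2$. At $(1+t)^j$ the ratio $\kappa_3^2/\kappa_2^3$ is a nonzero constant times $(d-2j)^2/\bigl(j(d-j)\bigr)$. This is strictly monotone for $0<j<d/2$, so $A_2=A_3=0$. ∎

This proves Theorem B(d). Part (c) follows from it and Proposition 5.1. Part (a) follows from it, Corollary 2.3 and Proposition 4.1.

## §6. More variables.

We need an elementary fact about binary forms. In this section the variables are $u_0,\dots,u_n$.

**Lemma 6.1.** *Let $V$ be a space of dimension $e\geq1$ of forms in $u_0,u_1$ of a fixed degree. Then $\dim(u_0V+u_1V)\ge e+1$, and equality implies $V=g\,S^{e-1}$ for some form $g$.*

*Proof.* The inequality follows by comparing orders of vanishing at a point. If equality holds and $e>1$, then $u_0V\cap u_1V=u_0u_1V'$, where $\dim V'=e-1$ and $u_0V'+u_1V'\subset V$. Apply induction to $V'$. ∎

*Proof of Theorem A.* Let $X$ be smooth and invariant. It contains $u_0^d$, and its affine tangent space there is stable under the stabilizer of that point. So this space consists of all products of $u_0^{d-k}$ with a form of degree $k$, for some $k\geq1$. Use the torus scaling $u_1,\dots,u_n$ as in §1. It shows that a member $F$ of $X$ with $F(1,0,\dots,0)=1$ is determined by its $k$-jet at that point, and that every $k$-jet with constant term 1 occurs.

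Let $\ell$ be the line $u_2=\dots=u_n=0$, and let $X_\ell$ be the set of members of $X$ that involve only $u_0,u_1$. It is a union of components of the fixed locus of a torus. So it is a smooth invariant variety of $d$-tuples, of dimension $k$. The restriction $F|_\ell$, when nonzero, is a limit of $F$ under that torus. Hence restriction maps the cone over $X$ to the cone over $X_\ell$.

Let $f$ be a general member of $X_\ell$, with affine tangent space $\tau$ of dimension $k+1$. Let $V$ be the span of the forms $(\partial F/\partial u_2)|_\ell$, where $F$ runs over the members of $X$ with $F|_\ell=f$.

We may prescribe the $k$-jet of $F$ freely, provided it restricts on $\ell$ to that of $f$. So $\dim V\ge k$. The forms $u_0\,\partial F/\partial u_2$ and $u_1\,\partial F/\partial u_2$ are tangent to the orbit of $F$, so $u_0V+u_1V\subset\tau$. By Lemma 6.1, $\tau=g\,S^k$ for a form $g$ of degree $d-k$.

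By §1, $X_\ell$ consists of $m$-th powers for some $m$, and $f=f_1^m$ with $f_1$ squarefree. Since $\tau$ contains $f$ and its derivative, $g$ divides $f_1^{m-1}$. Thus $k\ge d/m$. As $X_\ell$ has dimension $k$ and consists of $m$-th powers, $k=d/m$.

By invariance, every $F\in X$ restricts to an $m$-th power on every line. A general line then shows that each irreducible factor of $F$ has multiplicity divisible by $m$. So $X$ lies in the variety of $m$-th powers. Both have dimension $\binom{n+k}{k}-1$, and they are equal. ∎

## References

[Akyildiz-Carrell] E. Akyildiz, J. B. Carrell, *A generalization of the Kostant–Macdonald identity*, Proc. Nat. Acad. Sci. USA 86 (1989).

[Aluffi-Faber] P. Aluffi, C. Faber, *Linear orbits of $d$-tuples of points in $\mathbb P^1$*, J. Reine Angew. Math. 445 (1993).

[Atiyah-Bott] M. F. Atiyah, R. Bott, *A Lefschetz fixed point formula for elliptic complexes II*, Ann. of Math. 88 (1968).

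[Białynicki-Birula] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973).

[Enriques-Fano] F. Enriques, G. Fano, *Sui gruppi continui di trasformazioni cremoniane dello spazio*, Ann. Mat. Pura Appl. 26 (1897).

[Hattori] A. Hattori, *$S^1$-actions on unitary manifolds and quasi-ample line bundles*, J. Fac. Sci. Univ. Tokyo 31 (1985).

[Heath-Brown] D. R. Heath-Brown, *The differences between consecutive primes III*, J. London Math. Soc. 20 (1979).

[Kuznetsov] A. Kuznetsov, *On linear sections of the spinor tenfold I*, Izv. Math. 82 (2018).

[Mukai-Umemura] S. Mukai, H. Umemura, *Minimal rational threefolds*, Lecture Notes in Math. 1016, Springer, 1983.

[Ottaviani] G. Ottaviani, with an appendix by V. Galgano, *Some classical invariants, from harmonic quadruples to triangle groups*, arXiv:2603.03413.

[Tolman] S. Tolman, *On a symplectic generalization of Petrie's conjecture*, Trans. Amer. Math. Soc. 362 (2010).
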